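\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\title{The optimal size of sets with small spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\begin{abstract}
Every finitely generated non-amenable group has symmetric generating sets of about $n$ words of length $O(\ln n)$ with spectral radius at most $n^{-1/2}\exp(C(\ln\ln n)^2)$. We construct a Kazhdan group in which, for words of such length, only the constant $C$ can be improved.
\end{abstract}

\maketitle

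\section{The spectral radius}

For a group $\Gamma$ and $a\in\R[\Gamma]$, let $\|a\|$ be the norm of $a$ in the left-regular representation $\lambda$. We order $\R[\Gamma]$ coefficient-wise. In every permutation representation, the norm is monotone on non-negative elements. For a finite set $S$ put $1_S:=\sum_{s\in S}s$. If $S$ is symmetric, its spectral radius is $\rho(S):=\|1_S\|/|S|$. By Kesten's theorem \cite{kesten}, a finite symmetric generating set $\Sigma$ has $\rho(\Sigma)<1$ exactly when $\Gamma$ is non-amenable. Applying $\lambda(a)$ to a basis vector gives
\begin{equation}\label{triv}
\|a\|\geq\|a\|_2\geq \|a\|_1\cdot|{\rm supp}(a)|^{-1/2},
\end{equation}
so that always $\rho(S)\geq|S|^{-1/2}$. In free groups this bound is attained up to a factor $2$.

Answering a question of Juschenko and Nagnibeda \cite{juna}, Thom \cite{thom} found symmetric sets $S_k$ in the set $\Sigma^k$ of products of $k$ generators with
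$$\rho(S_k)\leq 4k\ln|\Sigma|\cdot\rho(\Sigma)^k.$$
In a non-amenable group this gives $\rho(S_k)\leq|S_k|^{-\varepsilon}$ for some $\varepsilon>0$ and large $k$. The best exponent was studied by Gerasimova, Gruber, Monod and Thom \cite{ggmt}. The strongest general bound that we know of in the literature comes from the work of Jeronimo, Mittal, Roy and Wigderson \cite{jmrw}, who extended Ta-Shma's bias amplification \cite{tashma} to unitary representations. Applied to $\lambda$ and combined with \eqref{triv}, it gives sets with $\rho(S)\leq|S|^{-1/2+o(1)}$. The loss against \eqref{triv} has the form $\exp((\ln|S|)^\theta)$ with $0<\theta<1$.

We determine the true order of this loss in the setting of Thom's theorem. It is $\exp(\Theta((\ln\ln|S|)^2))$.

\section{The main result}

\begin{thm}\label{upper}
Let $\Sigma$ be a finite symmetric generating set of a non-amenable group. There is a constant $C$ such that for every large $k$ some symmetric set $S_k\subset\Sigma^k$ satisfies
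$$\rho(S_k)\leq\rho(\Sigma)^k\qquad\text{and}\qquad|S_k|\leq e^{C(\ln k)^2}\cdot\rho(\Sigma)^{-2k}.$$
Moreover, for every large $n$ there is a symmetric generating set $S$ with $n$ or $n+1$ elements, all of length at most $C\ln n$, such that
$$\rho(S)\leq e^{C(\ln\ln n)^2}\cdot n^{-1/2}.$$
\end{thm}

\begin{thm}\label{lower}
There is an infinite finitely generated Kazhdan group $\Gamma$ with the following property. For every finite symmetric generating set $\Sigma$ and every $h>0$, there are $c>0$ and infinitely many $k$ such that all symmetric sets $S\subset\Sigma^k$ with $|S|\geq e^{hk}$ satisfy
$$\rho(S)\geq e^{c(\ln k)^2}\cdot|S|^{-1/2}.$$
\end{thm}

Take $h=-2\ln\rho(\Sigma)$ and use \eqref{triv}. For these $k$, every symmetric $S\subset\Sigma^k$ with $\rho(S)\leq\rho(\Sigma)^k$ has at least $e^{2c(\ln k)^2}\rho(\Sigma)^{-2k}$ elements. So Theorem \ref{upper} is optimal up to the value of $C$.

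\begin{rem}
Theorem \ref{lower} concerns words of length $O(\ln|S|)$, as Thom's theorem does. We do not decide whether much longer words can always achieve $\rho(S)=O(|S|^{-1/2})$.
\end{rem}

In the rest of this section we prove Theorem \ref{upper}. Put $d:=|\Sigma|$ and $\rho:=\rho(\Sigma)$. Constants depend only on $d$ and $\rho$. We start with two lemmas.

\begin{lem}\label{letters}
There is $B$ such that, whenever $0<\varepsilon\leq\frac12$ and $X$ is a finite set with $|X|\geq\varepsilon^{-B}$, there are an even $j$ and a map $g\colon X\to\Sigma^j$ with
$$\Big\|\frac1{|X|}\sum_{x}g(x)\Big\|\leq\varepsilon\qquad\text{and}\qquad j\leq\Big(1-\frac1d\Big)\frac{\ln\varepsilon}{\ln\rho}+O(1).$$
\end{lem}
\begin{proof}
Let $q$ be minimal with $4\rho^{2q}\leq\varepsilon$. For suitable $B$ we have $|X|\geq d^{2q}$. Cut a random word of length $2q$ into $q$ pairs. These cancel independently with probability $1/d$, so in at least half of all words at least $\lfloor q/d\rfloor$ pairs cancel. Such words represent elements of $\Sigma^j$, where $j=2q-2\lfloor q/d\rfloor$. Distribute $X$ over them as evenly as possible. The average of $g$ is then coefficient-wise at most $4(1_\Sigma/d)^{2q}$.
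\end{proof}

The second lemma is a standard restricted isometry estimate.

\begin{lem}\label{rip}
Fix $0<\alpha\leq\frac14$. Let $D$ be large, $s:=\lceil D^{1-\alpha}\rceil$ and $\delta:=D^{-\alpha/3}$. With probability at least $1-e^{-\sqrt D}$, a $D\times D$ matrix with independent uniform entries $\pm D^{-1/2}$ has norm at most $6$, all its $D\times s$ and $s\times D$ submatrices have norm at most $1+\delta$, and all its $s\times s$ submatrices have norm at most $\delta$.
\end{lem}
\begin{proof}
Let $M$ be a random sign matrix with $b$ rows and $v$ a real unit vector. The even moments of each coordinate of $Mv$ are at most the Gaussian ones. Hence the Chernoff bound for the $\chi^2$-distribution applies and gives $\PP(\|Mv\|\geq\sqrt b+u)\leq e^{-u^2/2}$. For the first claim use $u=2\sqrt D$ and a $\frac12$-net of the sphere with at most $5^D$ points. For the others use $u=4\sqrt{s\ln D}$ and $b\in\{s,D\}$. There are at most $D^s$ sets of $s$ rows or columns, and a $\frac1D$-net in dimension $s$ needs at most $(3D)^s$ points. The union bound finishes the proof.
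\end{proof}

As in \cite{tashma,jmrw}, our words are produced by a walk that carries auxiliary registers. Two features reduce the loss. First, the registers are read along the ruler sequence, the usual conflict-free colouring of intervals, so that $O(\ln m)$ registers suffice for $m$ steps. Second, we avoid losing a constant factor per step by a Littlewood decomposition, cf.\ \cite{wys}. Such decompositions were combined with random matrices in the solution of Dixmier's problem \cite{oai}; see also \cite{alekseev}.

\begin{prop}\label{walk}
There are constants $A,C_1$ and $\kappa<1$ such that the following holds for large $m$ and $D:=m^A$. There are an even $j$ and elements $w_1,\dots,w_N\in\Sigma^j$, not necessarily distinct, with
$$\rho^{-2j}\leq D^{\kappa m},\qquad N\leq D^me^{C_1(\ln m)^2},\qquad\Big\|\frac1N\sum_i w_i\Big\|\leq D^{C_1-m/2}.$$
\end{prop}
\begin{proof}
Fix $0<\alpha\leq\min\{\frac14,\frac1B\}$ and $\kappa$ with $(1-\frac1d)(1+6\alpha)<\kappa<1$. Fix integers $A\geq8/\alpha$ and $R\geq2/\alpha$, and let $s,\delta$ be as in Lemma \ref{rip}. Let $X$ be a set of size $D$ and $E$ an elementary abelian $2$-group with $D^B\leq|E|<2D^B$. Lemma \ref{letters} gives maps $g\colon X\to\Gamma$ and $h\colon E\to\Gamma$ whose averages have norm at most $D^{-\alpha}$ and $D^{-1/2-2\alpha}$ respectively.

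\emph{The words.} For $1\leq t\leq m$ put $i(t):=(t\bmod R,\ \nu_2(\lceil t/R\rceil))$, where $\nu_2$ is the $2$-adic valuation. Let $I$ be the set of values of $i$, so that $|I|=O(\ln m)$. On an interval of positive integers, $\nu_2$ attains its maximum only once. Hence:
\begin{equation}\label{ruler}
\text{on any $R$ or more consecutive times, at least $R$ values of $i$ occur exactly once.}
\end{equation}
Put $Y:=E^I$ and $Y_t:=\{y\in Y\mid y(i(t+1))=0\}$ for $t<m$. Choose maps $a_t\colon X\times X\to Y_t$ such that the matrix $D^{-1/2}(\chi(a_t(x',x)))_{x',x}$ satisfies the conclusion of Lemma \ref{rip} for every non-trivial character $\chi$ of $Y_t$. Random maps will do, since $m|Y|=e^{O((\ln m)^2)}$.

Given $x_1,\dots,x_m\in X$ and $y_1\in Y$, put $y_{t+1}:=y_t+a_t(x_{t+1},x_t)$ and form the word
$$u_m\cdots u_1,\qquad u_t:=g(x_t)\,h\big(y_t(i(t))\big).$$
This gives $N=D^m|Y|$ words. Their length is as required by Lemma \ref{letters} and the choice of $\kappa$. On $\ell^2(X\times Y\times\Gamma)$, with standard basis $e_{x,y,\gamma}$, define
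$$U_te_{x,y,\gamma}:=e_{x,y,g(x)h(y(i(t)))\gamma},\qquad A_te_{x,y,\gamma}:=D^{-1/2}\sum_{x'}e_{x',y+a_t(x',x),\gamma}.$$
The compression of $U_mA_{m-1}\cdots A_1U_1$ to the functions that depend only on $\gamma$ is $D^{(m-1)/2}\lambda(\frac1N\sum w_i)$. So it suffices to prove
\begin{equation}\label{goal}
\|U_mA_{m-1}U_{m-1}\cdots A_1U_1\|\leq D^{R+1}.
\end{equation}
For $i\in I$ let $\Pi_i$ be the projection that averages over the coordinate $y(i)$. Put
$$T_t:=A_t\prod_{i\neq i(t+1)}\Pi_i,\qquad B_t:=A_t-T_t.$$
Note that $\|T_t\|\leq\sqrt D$.

\emph{Products without a factor $T_t$.} View $(x,\gamma)$ as an edge from $\gamma$ to $g(x)\gamma$ in a bipartite graph on two copies of $\Gamma$. Finite sets $F,F'$ on the two sides span at most $s\sqrt{|F||F'|}\leq s(|F|+|F'|)$ edges. By Hall's theorem we can assign each edge to one of its ends so that no vertex receives more than $s$ edges. Let $P_t$ project onto those $e_{x,y,\gamma}$ for which $(x,h(y(i(t)))\gamma)$ is assigned to its initial vertex. Let $Q$ project onto those for which $(x,g(x)^{-1}\gamma)$ is assigned to its terminal vertex. Then $U_t=U_tP_t+QU_t$.

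Fix $\gamma$ and $y(i(t+1))$, and take the Fourier transform in the other coordinates of $y$. This makes $B_t$, $P_{t+1}$ and $Q$ block diagonal. Each block of $B_t$ is zero or one of our matrices. Each block of $P_{t+1}$ or $Q$ is a coordinate projection of rank at most $s$. Thus
$$\|B_t\|\leq6,\qquad\|P_{t+1}B_t\|,\ \|B_tQ\|\leq1+\delta,\qquad\|P_{t+1}B_tQ\|\leq\delta.$$
Expanding every $U_t$, we bound $\|U_bB_{b-1}\cdots B_aU_a\|$ by the sum of the entries of $\left(\begin{smallmatrix}1+\delta&\delta\\6&1+\delta\end{smallmatrix}\right)^{b-a}$. A diagonal conjugation makes this matrix symmetric, so the sum is at most $2\sqrt{6/\delta}\,(1+\delta+\sqrt{6\delta})^m$. This is $O(D^{\alpha/6})$, because $m\sqrt\delta\to0$. Hence every product of consecutive terms of the sequence $U_m,B_{m-1},\dots,B_1,U_1$ has norm at most $D^{\alpha/4}$.

\emph{The general term.} Substitute $A_t=B_t+T_t$ in \eqref{goal}, and consider a term in which $T_t$ is chosen at the times $t_1<\dots<t_p$. Let $t=t_r$ and $t'=t_{r+R}$. By \eqref{ruler}, there are $R-2$ indices $i\notin\{i(t+1),i(t'+1)\}$ that equal $i(\tau)$ for exactly one $\tau\in(t,t']$. For such $i$ we have $T_t=\Pi_iT_t$ and $T_{t'}=T_{t'}\Pi_i$, and $\Pi_i$ commutes with all factors in between except $U_\tau$. So we may replace each of these $U_\tau$ by $\Pi_iU_\tau\Pi_i$, which has norm at most $D^{-1/2-2\alpha}$ by the choice of $h$.

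Doing this for $r=1,R+1,2R+1,\dots$, we replace between $(1-2/R)p-R$ and $p$ factors. These factors and the $T_t$ cut the rest of the product into at most $2p+1$ pieces of the kind already estimated. Since $(\frac12+2\alpha)(1-\frac2R)\geq\frac12+\alpha$, the left side of \eqref{goal} is at most
$$\sum_{p\geq0}m^p\cdot D^{p/2}\cdot D^{(2p+1)\alpha/4}\cdot D^{R-(1/2+\alpha)p}\leq D^{R+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Given a large $n$, take the least $m$ with $D^{m-2C_1}\geq n$. Then $m\leq\ln n$ and $D^m\leq n\,m^{O(1)}$. By \eqref{triv}, the set $W:=\{w_1,\dots,w_N\}$ has at least $n$ elements. Moreover
$$\|1_W\|\leq ND^{C_1-m/2}\leq\sqrt n\,e^{O((\ln\ln n)^2)},$$
and $W\subset\Sigma^j$ with $\rho^{-2j}\leq n^{\kappa'}$ for a constant $\kappa'<1$. So there is $C_2$ such that every symmetric $S\subset W\cup W^{-1}\cup\Sigma$ with $n$ or $n+1$ elements has $\rho(S)\leq e^{C_2(\ln\ln n)^2}n^{-1/2}$. Choosing $S\supset\Sigma$ proves the second assertion.

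For the first, take $n:=\lceil\rho^{-2k}e^{3C_2(\ln k)^2}\rceil$. For large $k$ the last bound is at most $\rho^k$, and $j<k$. If $k$ is odd, translate $W$ by a generator. Then $W\subset\Sigma^k$, and we choose $S_k$ inside $W\cup W^{-1}$.
\end{proof}

\section{Optimality}

The notation of the previous proofs is no longer in force. Let $G$ be a hyperbolic group with a symmetric generating set of at most $d$ elements. Write $|g|$ for the word length and $(x|y)_z$ for the Gromov product, omitting $z$ if $z=1$. Fix an integer $\delta\geq1$ with
\begin{equation}\label{hyp}
(x|y)_z\geq\min\{(x|u)_z,(u|y)_z\}-\delta\qquad\text{for all }x,y,z,u,
\end{equation}
and put $M:=10\delta$. For $0\leq\psi\in\R[G]$, let $\|\psi\|_*$ be the supremum of the norms of $\psi$ on $\ell^2(H\backslash G)$, where $H$ runs over the free quasi-convex subgroups of $G$.

\begin{prop}\label{key}
For $h_0>0$ there is $c>0$, depending only on $d$ and $h_0$, such that the following holds for all $k\geq k_0(G,h_0)$. Every subset $S$ of the ball of radius $k$ with $|S|\geq e^{h_0k}$ satisfies $\|1_S\|_*>e^{c(\ln k)^2}|S|^{1/2}$.
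\end{prop}

Here is the plan. If the two sides of a cut through a random element of $S$ share much information, a single gluing at that cut gives the bound. Otherwise there are scales at which little information is shared. We then cut the words into many blocks and gain a power of $k$ per block, in one of two ways. Theorem \ref{lower} follows by making the resulting subgroups finite in a quotient.

\subsection{Free subgroups from random graphs}

We recall a standard local-to-global estimate.

\begin{lem}\label{chain}
Let $x_0,\dots,x_m\in G$. Put $a_j:=(x_{j-1}|x_{j+1})_{x_j}$ and $a_0=a_m:=0$. If all numbers $\dist(x_{j-1},x_j)-a_{j-1}-a_j-2\delta$ are positive, then $\dist(x_0,x_m)$ is at least their sum.
\end{lem}
\begin{proof}
Put $b_j:=(x_0|x_{j+1})_{x_j}$ and $b_m:=0$. We have $(x_0|x_{j-1})_{x_j}=\dist(x_{j-1},x_j)-b_{j-1}$, so \eqref{hyp} gives
\begin{equation}\label{step}
b_{j-1}+a_j+\delta<\dist(x_{j-1},x_j)\quad\Longrightarrow\quad b_j\leq a_j+\delta.
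\end{equation}
By induction $b_j\leq a_j+\delta$ for all $j$. Now use the identity
\begin{equation}\label{sum}
\dist(x_0,x_m)=\sum_{j=1}^m\big(\dist(x_{j-1},x_j)-b_{j-1}-b_j\big).\qedhere
\end{equation}
\end{proof}

A \emph{scheme} is a finite graph with the following data. Every oriented edge $e$ has a reverse $\bar e\neq e$, a label $g_e=g_{\bar e}^{-1}\in G$ and a rate $\alpha(e)>0$. Among edges with the same initial vertex there is a relation ``$e'$ threatens $e$''. A path $e_1\cdots e_m$ is \emph{admissible} if, for each $j<m$, neither of $\bar e_j$ and $e_{j+1}$ threatens the other. The scheme is \emph{free} if $|g_{e_1}\cdots g_{e_m}|\geq m$ for all admissible paths. Put
$$D(e):=\sum_{e'\text{ threatens }e}\alpha(e'),\qquad W(e):=\sqrt{\alpha(e)\alpha(\bar e)/2}\cdot\exp\big(-2D(e)-2D(\bar e)\big).$$
The label $g_\pi$ and the weight $W(\pi)$ of a non-empty path $\pi$ are the products of those of its edges.

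\begin{lem}\label{scheme}
For a free scheme with $V$ vertices and $0\leq\psi\in\R[G]$, we have
$$\|\psi\|_*\geq\frac1{4V}\sum_{\pi\text{ admissible}}\psi(g_\pi)W(\pi).$$
\end{lem}
\begin{proof}
The sum is finite by freeness. Over each vertex of the scheme and for each level $1\leq j\leq J$, take $N2^j$ points, and let $\xi:=(N2^j)^{-1/2}$ on them. Then $\|\xi\|_2^2=VJ$. From each pair $\{e,\bar e\}$ pick one edge $e$ and put $\Delta:=\lfloor\log_2(\alpha(e)/\alpha(\bar e))\rfloor$. Join each point of level $j$ over the initial vertex of $e$ to each other point of level $j+\Delta$ over its terminal vertex by a copy of $e$, independently with probability $\alpha(\bar e)/(N2^j)$. For either orientation, the expected number of copies of an edge leaving a given point is at most its rate. Now erase simultaneously all copies that are threatened, at either end, by another copy.

Fix a path $\pi$ occurring in the sum. If $J$ is large, at least $J/2$ starting levels keep $\pi$ within the range of levels. Fix one of them. If $N$ is large, at least half of the possible sequences of points are injective. The expected sum of $\xi(\text{start})\xi(\text{end})$ over injective copies of $\pi$ is therefore at least
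$$\tfrac12\prod\alpha(\bar e)2^{\Delta/2}\geq\tfrac12\prod\sqrt{\alpha(e)\alpha(\bar e)/2}.$$
Given that a copy is present, it survives with probability at least $\prod\exp(-2D(e)-2D(\bar e))$. This follows from admissibility, independence, and $1-p\geq e^{-2p}$ for small $p$. Hence for some outcome the sum of $\psi(\text{label})\xi(\text{start})\xi(\text{end})$ over the surviving reduced paths is at least $\frac J4\sum\psi(g_\pi)W(\pi)$.

All reduced paths in the surviving graph are admissible. So the labelling embeds the fundamental group of each component quasi-isometrically, and its image $H_i$ is free and quasi-convex. As no non-empty reduced path has trivial label, the points inject into $\bigsqcup H_i\backslash G$, and different reduced paths from one point have different labels. The sum above is thus at most $\sum_g\psi(g)\sum_x\xi(x)\xi(xg)\leq\|\psi\|_*VJ$.
\end{proof}

\subsection{Entropy}

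We begin the proof of Proposition \ref{key}. Some sphere contains at least $|S|/(k+1)$ elements of $S$, and its radius is at least $h_0k/(2\ln d)$. After changing $h_0$ and $c$, we may therefore assume that $S$ lies in the sphere of radius $k$. From now on $k$ is large, and $C$ and $O(\cdot)$ may depend on $G$ and $h_0$. Put
$$n:=|S|=e^{hk},\quad\Lambda:=2d,\quad\eta:=\frac{h_0}{8\ln\Lambda},\quad K:=k^{1/100},\quad\sigma:=\Big\lfloor\frac{\ln K}{\ln\Lambda}\Big\rfloor.$$
We identify elements of $G$ with their shortlex normal forms. Subwords of normal forms are normal forms. Write $w[a,b]$ for the subword of $w$ consisting of the letters $a+1,\dots,b$.

Let $s\in S$ be uniformly random, and let $I_t$ be the mutual information of $s[0,t]$ and $s[t,k]$. Consider the scheme with two vertices and one edge from the first to the second for each $s\in S$, labelled $s$. Its rate is the probability of $s$ given $s[0,t]$, and the rate of its reverse is the probability of $s$ given $s[t,k]$. Two edges threaten each other if the Gromov product of their labels is at least $t-M$ at the first vertex, or at least $k-t-M$ at the second. This scheme is free by Lemma \ref{chain}. Only $O(1)$ prefixes or suffixes occur among the edges that threaten a given one, so $D=O(1)$. Lemma \ref{scheme} and Jensen's inequality give
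$$\|1_S\|_*\geq C^{-1}\sqrt n\,e^{I_t/2}.$$
We may therefore assume that
\begin{equation}\label{smallI}
I_t\leq10^{-5}\eta(\ln k)^2\qquad\text{for all }t.
\end{equation}

Given a scheme, let $\Phi(s)$ be the total weight of the admissible paths with label $s[t,k-t']$, summed over $0\leq t,t'\leq k^{1/3}$. We will find a free scheme with at most $k$ vertices and
\begin{equation}\label{target}
\EE\ln\Phi(s)\geq-hk/2+k^{2/3}-O(k^{1/3}).
\end{equation}
This suffices. Indeed, $\psi:=\sum_{s,t,t'}s[t,k-t']$ is dominated by a sum of $e^{O(k^{1/3})}$ two-sided translates of $1_S$. So Lemma \ref{scheme} and Jensen's inequality give $\|1_S\|_*\geq\sqrt n\exp(k^{2/3}-O(k^{1/3}))$.

Concatenate independent copies of $s$ and apply a uniformly random shift modulo $k$. This gives a stationary sequence of letters with entropy rate $h$. Write the entropy of $j$ consecutive letters as $hj+E(j)$. Then $E$ is non-negative and non-decreasing. Given the shift and the past, $j$ consecutive letters have mean entropy $hj$. Conditioning on the shift removes at most $\ln k$, and conditioning further on the past removes at most $\max I_t$. Hence $E\leq\ln k+\max I_t$.

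There are at least $(\ln k)/50$ numbers of the form $8^m$ in $[k^{1/5},k^{1/4}]$, and as many of the form $2\cdot3^m$ in $[k^{3/10},k^{1/3}]$. By \eqref{smallI} we can choose $\ell$ among the former and $L$ among the latter with
\begin{equation}\label{scales}
E(8\ell)-E(\ell)\leq\tfrac\eta5\ln K,\qquad E(L)-E(L/3)\leq\tfrac\eta5\ln K.
\end{equation}

We need a version of the frequency of subwords that is insensitive to bounded errors. Let $\kappa_s(x):=\Lambda^{-\dist(x,[s])}$, where $[s]$ is the path from $1$ to $s$ given by the normal form. Put
$$f(g):=\frac1{nk}\sum_{s\in S}\sum_{x\in G}\kappa_s(x)\kappa_s(xg).$$
Since $\sum_x\kappa_s(x)\leq2(k+1)$, we have $1\leq f(1)\leq4$. It is also clear that
\begin{equation}\label{lip}
f(g^{-1})=f(g),\qquad f(ugv)\geq\Lambda^{-|u|-|v|}f(g).
\end{equation}
The next lemma lets us treat $f(vg)/f(v)$ as a conditional probability. By symmetry it holds equally for extensions to the left.

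\begin{lem}\label{cond}
For every $r$ there is $C$ such that, for all $v\in G$ and $j\geq0$, the sum of $f(vg)$ over all $g$ with $|g|=j$ and $|vg|\geq|v|+j-r$ is at most $Cf(v)$.
\end{lem}
\begin{proof}
The sum of $\kappa_s$ over any sphere is $O(1)$. Indeed, by hyperbolicity only $O(t+1)$ points of $[s]$ lie within $t$ of the sphere, so the sum is $O(\sum_t(t+1)d^t\Lambda^{-t})$.

Fix $s$ and $x$. Let $a,b\in[s]$ be nearest to $x$ and $xvg$ respectively. The point $xv$ is at bounded distance from one of the geodesics $[x,a]$, $[a,b]\subset[s]$ and $[b,xvg]$. In the second case $\kappa_s(xv)\geq1/C$. In the third case $\kappa_s(xvg)\leq C\Lambda^{-j}\kappa_s(xv)$. So these $g$ contribute at most $C\kappa_s(x)\kappa_s(xv)$ to $\sum_g\kappa_s(x)\kappa_s(xvg)$. In the first case $\kappa_s(x)\leq C\Lambda^{-|v|}\kappa_s(xv)$, so these $g$ contribute at most $C\Lambda^{-|v|}\kappa_s(xv)$. Summing over $s$ and $x$ gives the bound $Cf(v)+C\Lambda^{-|v|}$, and $\Lambda^{-|v|}\leq f(v)$.
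\end{proof}

For $j\leq k^{1/3}$, let $X_j$ be the subword of $s$ of length $j$ at a uniformly random position. Its law is within $j/k$ in total variation of that of $j$ letters of the stationary sequence, so its entropy is $hj+E(j)+O(1)$. Moreover $\PP(X_j=g)\leq2f(g)$ and $\sum_{|g|=j}f(g)=O(1)$. With Gibbs' inequality this gives
\begin{equation}\label{mean}
-\EE\ln f(X_j)=hj+E(j)+O(1).
\end{equation}
A subword of $X_j$ at a prescribed position also has law at most $2f$, and this law is within $O(k^{-2/3})$ of that of the corresponding $X_{j'}$. Since $\ln f(g)=O(1+|g|)$, formula \eqref{mean} applies to such subwords too.

Let $\mathcal I:=\{2\ell,\dots,3\ell-1\}$ and $i\in\mathcal I$. For a geodesic word $PQ$ with $|P|=|Q|=\ell+i$, define the set of \emph{tails} and the \emph{overlap} by
\begin{gather*}
\cT(P,Q):=\{\tau\in G\mid|\tau|=4\ell-i,\ (P^{-1}|\tau)\leq2\sigma,\ (Q|\tau)\leq2\sigma\},\\
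\omega(P,Q):=\sum_{\tau\in\cT(P,Q)}\Big(\frac{f(P\tau)}{f(P)}\cdot\frac{f(\tau^{-1}Q)}{f(Q)}\Big)^{1/2}.
\end{gather*}
The overlap measures how far the continuations of $P$ agree with the backward continuations of $Q$. Let $p_i$ be the probability that $\omega(P,Q)>K^{-2}$ when $PQ=X_{2(\ell+i)}$. We prove \eqref{target} in two cases.

\subsection{Large overlap}

Suppose that $p_i\geq\eta$ for all $i\in\mathcal I$. In this case a word can be read in many ways, by making detours along tails.

\emph{The scheme.} The vertex set is $\mathcal I\cup\{*\}$. A vertex $v$ has a radius $r_v$, a set of allowed lengths, and two normalizing factors:
$$\begin{array}{c|cccc}
v&r_v&\text{allowed lengths}&\theta_v&\chi_v\\\hline
i\in\mathcal I&i&i&1/\ell&1\\
{*}&4\ell-4\sigma&4\ell-4\sigma,\dots,4\ell&K^{-1}&K^{-4}
\end{array}$$
There is an edge $e=(v,p,q,v')$ from $v$ to $v'$ with label $pq$ whenever $|p|$ is allowed at $v$, $|q|$ is allowed at $v'$, and $|pq|\geq|p|+|q|-4\delta$. Let $p^\flat$ be the last $\ell$ letters of $p$ and $q^\flat$ the first $\ell$ letters of $q$. The rates are
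$$\alpha(e):=\chi_v\theta_{v'}\frac{f(p^\flat q)}{f(p^\flat)},\qquad\alpha(\bar e):=\chi_{v'}\theta_v\frac{f(pq^\flat)}{f(q^\flat)}.$$
Two edges leaving $v$ threaten each other if their labels have Gromov product at least $r_v-M$. The scheme is free by Lemma \ref{chain}.

By Lemma \ref{cond}, the edges with given $v$ and $p$ have total rate $O(\chi_v)$. Among the edges threatening a given one, $p$ ranges over a ball of radius $O(1)$ if $v\in\mathcal I$, and of radius $4\sigma+O(1)$ if $v=*$. The same holds for reversed edges. Since $d^{4\sigma}\leq K^4$, we get $D=O(1)$.

\emph{Paths.} Fix $s\in S$. A \emph{pattern} is a sequence of adjacent intervals $[t_j-i_j,t_j+i_j]\subset[\ell,k-\ell]$, $0\leq j\leq m$, with $i_j\in\mathcal I$, $t_0\leq10\ell$ and $t_m\geq k-10\ell$. Let $P_j$ and $Q_j$ be the $\ell+i_j$ letters of $s$ before and after position $t_j$. For each $j$ choose either $v_j=i_j$ and $\tau_j=1$, or, if $0<j<m$, $v_j=*$ and $\tau_j\in\cT(P_j,Q_j)$. Put
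$$q^{(j)}:=s[t_j-i_j,t_j]\,\tau_j,\qquad p^{(j)}:=\tau_j^{-1}s[t_j,t_j+i_j].$$
Their lengths are allowed at $v_j$. The element $q^{(j)}$ has Gromov product at least $i_j-2\sigma>\ell$ with $s[t_j-i_j,t_j]$, and likewise for the inverses of $p^{(j)}$ and $s[t_j,t_j+i_j]$. By \eqref{hyp}, the quadruples $(v_{j-1},p^{(j-1)},q^{(j)},v_j)$ are therefore edges. Their parts $p^\flat$ and $q^\flat$ differ from the corresponding subwords of $s$ by a bounded factor at the outer end.

These edges form a path with label $s[t_0,t_m]$. It is admissible: the Gromov product of $(q^{(j)})^{-1}$ and $p^{(j)}$ is $0$ if $v_j=i_j$ and at most $2\ell$ if $v_j=*$, and that of the two labels is at most $2\delta$ larger. Given $s$ and $t_0$, the path determines the pattern and all choices.

\emph{Weights.} Let $P'$ be the first $\ell$ letters of $P$ and $Q'$ the last $\ell$ letters of $Q$, and put
$$B(P,Q):=\Big(\frac{f(P)f(Q)}{f(P')f(Q')}\Big)^{1/2}.$$
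Group the factors of the weight of a path by its vertices, and use \eqref{lip}. Up to bounded factors, an inner vertex contributes $B(P_j,Q_j)/\ell$ if $v_j=i_j$. If $v_j=*$, it contributes $K^{-5}\omega(P_j,Q_j)B(P_j,Q_j)$ after summation over $\tau_j$. Put $Z:=KB$ if $\omega>K^{-2}$, and $Z:=B$ otherwise. Since $\ell\geq K^{20}$, we obtain
$$\Phi(s)\geq e^{-O(\ell)}\sum_{\text{patterns}}\ \prod_{j=0}^m\frac{Z(P_j,Q_j)}{C\ell}.$$
For $PQ=X_{2(\ell+i)}$, formulas \eqref{scales} and \eqref{mean} give
$$\EE\ln(Z/C)\geq-hi-\tfrac\eta5\ln K+\eta\ln K-O(1)\geq-hi+1.$$
Take the stationary renewal partition of $\Z$ into intervals of length $2i$, with $i$ uniform in $\mathcal I$, and keep the intervals inside $[\ell,k-\ell]$. This is a random pattern. It equals a given pattern with probability at most $\ell^{-(m+1)}$, and it contains any given interval $[t-i,t+i]\subset[\ell,k-\ell]$ with probability $1/\sum_{i\in\mathcal I}2i$. Jensen's inequality now gives
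$$\EE\ln\Phi(s)\geq-hk/2+k/(6\ell)-O(\ell),$$
which implies \eqref{target}.

\subsection{Small overlap}

Suppose now that $p_i<\eta$ for some $i\in\mathcal I$, and put $\ell':=\ell+i$. In this case we let an edge be cancelled completely by its two neighbours. This permits larger rates, and the small overlap makes it cheap to stop the cancellation from spreading.

\emph{The scheme.} Put $T:=(L/2+10\ell\Z)\cap[L/3,2L/3]$, so that $|T|\geq K^4$. There is one vertex. For each normal form $w$ of length $L$, each $t\in T$ and each $u\in\{0,\sigma\}$, consider an edge $e=(w,t,u)$ with label $w$. Its formal reverse is $(w^{-1},L-t,u)$, where $w^{-1}$ is spelled by reading $w$ backwards. The following definitions apply to both orientations. Put
\begin{gather*}
z_e:=w[0,t],\qquad P:=w[t-\ell',t],\qquad Q:=w[t,t+\ell'],\\
\cT_e:=\Big\{\tau\in\cT(P,Q)\ \Big|\ \frac{f(P\tau)}{f(P)}\leq\frac{f(\tau^{-1}Q)}{f(Q)}\Big\},\qquad\alpha(e):=\frac1{|T|}\cdot\frac{f(w)}{f(w[0,t+u])}.
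\end{gather*}
Then $\cT_e\cup\cT_{\bar e}=\cT(P,Q)$ and $\sum_{\tau\in\cT_e}f(P\tau)\leq\omega(P,Q)f(P)$. We keep all edges with $u=0$. We keep an edge with $u=\sigma$ only if both it and its reverse satisfy
\begin{equation}\label{cheap}
\sum_{\tau\in\cT_e}f(z_e\tau)\leq f(z_e)/K.
\end{equation}
The edge $e=(w,t,u)$ threatens $(w',t',u')$ if one of the following holds:
\begin{enumerate}
\item[(a)] $(w|w')\geq t+u-M$;
\item[(b)] $t=t'$ and $(w|w')\geq t-\sigma-M$;
\item[(c)] $u=\sigma$ and $(1|w')_{z_e\tau}\leq2\delta$ for some $\tau\in\cT_e$.
\end{enumerate}
Each of these forces $(w|w')\geq L/4$. Hence a path whose labels spell a geodesic is admissible.

\emph{The scheme is free.} Let $e_j=(w_j,t_j,u_j)$, $1\leq j\leq m$, form an admissible path. Put $x_j:=w_1\cdots w_j$, and define $a_j,b_j$ as in Lemma \ref{chain} and its proof. By (a),
$$a_{j-1}<t_j+u_j-M,\qquad a_j<L-t_j+u_j-M.$$
Call $e_j$ \emph{short} if $a_{j-1}+a_j>L-2M$. Then $u_j=\sigma$, $a_{j-1}>t_j-\sigma-M$ and $a_j>L-t_j-\sigma-M$, and so $1<j<m$. From (a), (b) and the spacing of $T$ we get
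\begin{equation}\label{gap}
L-t_{j-1}\geq t_j+10\ell,\qquad t_{j+1}\geq L-t_j+10\ell.
\end{equation}
In particular, no two consecutive edges are short. We show by induction that
$$b_j\leq a_j+\delta\ \text{ if $e_j$ is not short},\qquad b_j\leq L-t_j+3\ell\ \text{ if $e_j$ is short}.$$
Either bound implies $b_j\leq t_{j+1}+\sigma$ for $j<m$, and the second implies $b_j\leq t_{j+1}-7\ell$. So if $e_j$ is not short, \eqref{step} applies whether or not $e_{j-1}$ is short.

Let $e_j$ be short, and suppose that $b_j>L-t_j+3\ell$. Put $z:=x_{j-1}z_{e_j}$. Then $(x_0|x_{j+1})_z>3\ell$, and $(x_0|x_{j-2})_z\geq L-b_{j-2}-t_j\geq9\ell$ by \eqref{gap}. So $(x_{j-2}|x_{j+1})_z\geq3\ell-\delta$. Let $y=z\tau$ be the point on a geodesic from $z$ to $x_{j-2}$ with $|\tau|=4\ell-i\leq2\ell$. Then
$$(y|x_{j-2})_z,\ (y|x_{j+1})_z\geq|\tau|-\delta,\qquad(x_{j-1}|x_{j-2})_z,\ (x_j|x_{j+1})_z\leq\sigma+M+\delta,$$
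where the last two bounds come from the lower bounds on $a_{j-1}$ and $a_j$. The points $zP^{-1}$ and $zQ$ lie on geodesics from $z$ to $x_{j-1}$ and to $x_j$. So \eqref{hyp} gives $(P^{-1}|\tau),(Q|\tau)\leq\sigma+M+3\delta$, and $\tau$ is a tail. The identity
$$(x|x')_y=|\tau|-(y|x')_z+(x|x')_z-(x|y)_z$$
and \eqref{hyp} show that $(x_{j-1}|x_{j-2})_y\leq2\delta$ and $(x_j|x_{j+1})_y\leq2\delta$. By (c), $e_j$ threatens $\bar e_{j-1}$ if $\tau\in\cT_{e_j}$, and $\bar e_j$ threatens $e_{j+1}$ if $\tau\in\cT_{\bar e_j}$. This contradiction completes the induction.

In \eqref{sum}, a short edge now contributes at least $-3\ell-\sigma$ and its successor at least $7\ell-\sigma$. Every other edge contributes at least $2M-2\delta$. Hence $|x_m|\geq m$.

\emph{The threats are bounded on average.} Fix an edge with label $w'$. For given $t$ and $u$, the edges threatening it by (a) have $O(1)$ possible prefixes $w[0,t+u]$. By Lemma \ref{cond}, each prefix carries total rate $O(1/|T|)$. So (a) contributes $O(1)$ to $D$. In the same way (b) contributes $O(d^{2\sigma}/|T|)=O(1)$. The contribution of (c) depends only on $w'$. Let $w'$ be $X_L$ or $X_L^{-1}$, whose laws are at most $2f$. By Lemma \ref{cond}, \eqref{cheap} and \eqref{lip}, this contribution has mean at most
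$$C\sum_{e=(w,t,\sigma)}\alpha(e)\sum_{\tau\in\cT_e}f(z_e\tau)\leq\frac C{|T|}\sum_{e=(w,t,\sigma)}f(w)\frac{\Lambda^\sigma}K=O(1).$$

\emph{Most edges are kept.} Fix $t\in T$, and let $e=(X_L,t,\sigma)$ and $z=z_e$. Let $\mu$ be the law of $(z,Q)$, so that $\mu(z,Q)\leq2f(zQ)$. On its support put $\mu'(z,Q):=f(z)f(PQ)/f(P)$. By Lemma \ref{cond}, $\mu'$ has total mass $O(1)$, so the negative part of $\ln(\mu/\mu')$ has mean $O(1)$. By \eqref{mean} and \eqref{scales},
$$\EE\ln\frac\mu{\mu'}\leq E(t)-E(t+\ell')+E(2\ell')-E(\ell')+O(1)\leq\tfrac\eta5\ln K+O(1).$$
Markov's inequality gives $\PP(\mu>\sqrt K\mu')\leq2\eta/5+o(1)$.

Let $\mathcal B$ be the event that $\omega(P,Q)\leq K^{-2}$ but \eqref{cheap} fails. Write $z=vP$. For a tail $\tau$ we have $(v^{-1}|P\tau)\leq\delta$, so $\sum_vf(vP\tau)\leq Cf(P\tau)$ by Lemma \ref{cond}. As $\cT_e$ depends only on $(P,Q)$, it follows that
$$\mu'(\mathcal B)\leq K\sum_{\omega(P,Q)\leq K^{-2}}\frac{f(PQ)}{f(P)}\sum_{\tau\in\cT_e}\sum_vf(vP\tau)=O(1/K).$$
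Thus $\PP(\mathcal B)\leq2\eta/5+o(1)$. The same argument applies to $\bar e$. Since $p_i<\eta$, the edge $e$ is kept with probability at least $1-2\eta$.

\emph{Weights.} For $w=X_L$ and $t\in T$, put
$$Y_u:=\ln f(w)-\tfrac12\ln f(w[0,t+u])-\tfrac12\ln f(w[t-u,L]).$$
By \eqref{mean} and \eqref{scales}, we have
$$\EE Y_0\geq-hL/2-\tfrac\eta5\ln K-O(1),\qquad\EE(Y_\sigma-Y_0)\geq h\sigma-O(1)\geq8\eta\ln K-O(1).$$
Also $Y_\sigma-Y_0\leq\ln K$ by \eqref{lip}. Choose $u=\sigma$ if that edge is kept, and $u=0$ otherwise. Then $\EE Y_u\geq-hL/2+5\eta\ln K-O(1)$. Let $\Omega(w)$ be the total weight of the edges $(w,t,u)$ that are kept. Jensen's inequality for the average over $t\in T$, together with the bound on the threats, gives
$$\EE\ln\Omega(X_L)\geq-hL/2+5\eta\ln K-O(1)\geq-hL/2+1.$$
Cut $s$ at the positions in a uniformly random residue class modulo $L$. Then $\Phi(s)$ is at least the product of $\Omega$ over the complete blocks. Each subword of length $L$ is a block with probability $1/L$, so $\EE\ln\Phi(s)\geq-hk/2+k/L-1$. This proves \eqref{target}, and with it Proposition \ref{key}.\qed

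\subsection{The group}

We use the inductive step in the proof of the weak separation theorem of Agol, Groves and Manning \cite[Theorem A.1]{agol}. It extends \cite{agm} and relies on Wise's malnormal special quotient theorem. It reads as follows.

\smallskip
\emph{Let $H$ be an infinite, quasi-convex, virtually special subgroup of a hyperbolic group $G$. Then $G$ is hyperbolic relative to a finite family $\mathcal P$ of subgroups, each of which has a finite index subgroup conjugate into $H$, with the following property. For every finite $F\subset G\setminus\{1\}$ there are finite index subgroups $N_P\lhd P$ disjoint from $F$ such that $\bar G:=G/\langle\!\langle N_P\mid P\in\mathcal P\rangle\!\rangle$ is hyperbolic, and the image of $H$ is quasi-convex, virtually special and of smaller height.}
\smallskip

The height of a quasi-convex subgroup is finite \cite{gmrs}, and it is zero exactly for finite subgroups.

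\begin{lem}\label{fill}
Given finitely many free quasi-convex subgroups of an infinite hyperbolic Kazhdan group $G$, there is an infinite hyperbolic quotient of $G$ in which all of them have finite image.
\end{lem}
\begin{proof}
An infinite Kazhdan group is not virtually special, so all its virtually special subgroups have infinite index.

We first reduce to one subgroup by the usual ping-pong. Let $H,H'$ be free and quasi-convex. Their limit sets are closed and nowhere dense, so there is $g$ of infinite order whose fixed points $g^\pm$ lie in neither. No non-trivial element of $H$ or $H'$ fixes $g^+$ or $g^-$. Hence $|g^{-N}hg^N|\geq2|g^N|+|h|-C$ for all $N\in\Z$ and $1\neq h\in H\cup H'$. For large $N$, the non-trivial elements of $g^{-N}Hg^N$ and of $g^NH'g^{-N}$ are therefore long, and Gromov products between the former and the latter are bounded independently of $N$. By Lemma \ref{chain}, these two groups generate their free product, and it is quasi-convex.

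For a single $H$, apply the step above repeatedly until the height is zero. We must keep the quotient infinite at each step. The groups in $\mathcal P$ have infinite index. So $G$ is also hyperbolic relative to $\mathcal P\cup\{E\}$ for some infinite virtually cyclic subgroup $E$ \cite{osinel}. Apply the Dehn filling theorem \cite[Theorem 1.1]{osin} with trivial kernel in $E$. It shows that $E$ embeds in $\bar G$ if $F$ is large enough.
\end{proof}

The last step is a limit of hyperbolic Kazhdan groups, as in the construction of a group with finite Littlewood exponent in \cite{ggmt}.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $G_0$ be an infinite hyperbolic Kazhdan group, for example a cocompact lattice in ${\rm Sp}(2,1)$, with a symmetric generating set $\Sigma_0$ of size $d$. Given $G_{j-1}$, choose $k_j\geq j$ so large that Proposition \ref{key} applies to $G_{j-1}$ and $k_j$ for $h_0=1,\frac12,\dots,\frac1j$. Only finitely many sets $S$ are concerned, so finitely many subgroups $H$ witness all the resulting inequalities. Let $G_j$ be a quotient as in Lemma \ref{fill} for these subgroups, and let $\Gamma$ be the direct limit. It is a Kazhdan group. It is infinite, because all $G_j$ are infinite and finite groups are finitely presented.

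Let $S\subset\Gamma$ lie in the ball of radius $k_j$, with $|S|\geq e^{k_j/m}$ for some $m\leq j$. Lift it bijectively to a subset $\tilde S$ of the corresponding ball in $G_{j-1}$, and let $H$ be the witness for $\tilde S$. Its image $\bar H\subset\Gamma$ is finite. Push non-negative vectors forward along $H\backslash G_{j-1}\to\bar H\backslash\Gamma$ by taking $\ell^2$-norms on the fibres. This preserves norms and, by the Cauchy--Schwarz inequality, does not decrease matrix coefficients. Since $\ell^2(\bar H\backslash\Gamma)$ is contained in the regular representation, we get $\|1_S\|\geq e^{c(\ln k_j)^2}|S|^{1/2}$, where $c$ depends only on $d$ and $m$.

Finally, let $\Sigma$ and $h$ be given, with $\Sigma$ inside the ball of radius $A$ for $\Sigma_0$. Take $m\geq2A/h$ and $k=\lfloor k_j/A\rfloor$ for large $j$.
\end{proof}

\section{Some applications}

\subsection{Amenability}
Applied to finitely generated subgroups, Theorem \ref{upper} sharpens the criteria of \cite[Section 3.1]{thom}.

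\begin{cor}
Suppose that $\varphi(n)/(\ln\ln n)^2\to\infty$. If all sufficiently large finite symmetric subsets $S$ of a group satisfy $\rho(S)\geq e^{\varphi(|S|)}|S|^{-1/2}$, then the group is amenable.
\end{cor}

\subsection{Operator spaces}
Let $E_n$ be the span of $n$ free generators in the reduced $C^*$-algebra of the free group. Let $\gamma_{L(\Gamma)}(E_n)$ be the infimum of $\|u\|_{\rm cb}\|v\|_{\rm cb}$ over the factorizations ${\rm id}_{E_n}=vu$ through the group von Neumann algebra of $\Gamma$. For non-amenable $\Gamma$, the bound in \cite{thom} is $n^{1/2-\varepsilon}$ for some $\varepsilon>0$, along a subsequence.

\begin{cor}
For every countable non-amenable group $\Gamma$ there is $C$ such that $\gamma_{L(\Gamma)}(E_n)\leq n^{1/4}e^{C(\ln\ln n)^2}$ for all large $n$.
\end{cor}
\begin{proof}
Pisier's argument in \cite[Section 3.3]{thom} shows that $\gamma_{L(\Gamma)}(E_n)\leq2\|1_S\|^{1/2}$ whenever $|S|=n$. Apply Theorem \ref{upper} to a finitely generated non-amenable subgroup, and drop one element if necessary.
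\end{proof}

\end{document}
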